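\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf On the Circular Chromatic Number of Iterated Mycielskians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph $M^t(K_n)$, obtained from the complete graph $K_n$ by $t$ applications of the Mycielski construction, has chromatic number $n+t$.
In 1999, Chang, Huang, and Zhu conjectured that its circular chromatic number is also $n+t$ whenever $n \geq t+2$.
Simonyi and Tardos confirmed this for even $n+t$ using a variant of the Borsuk--Ulam theorem, while the published results for odd $n+t$ require $n$ to be exponential in $t$.

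We prove the conjecture for all $n$ and $t$. It follows that for $n \geq 2$ and $t \geq 1$, the circular chromatic number of $M^t(K_n)$ equals its chromatic number if and only if $n+t$ is even or $n \geq t+2$.
The proof combines a Borsuk--Ulam theorem for a large cyclic group with a counting argument that bounds a winding number.
\end{abstract}

\section{Introduction}

For a real number $r \geq 2$, a circular $r$-coloring of a graph $G$ maps its vertices to a circle of circumference $r$ so that adjacent vertices are at distance at least $1$.
The circular chromatic number $\chi_c(G)$, introduced by Vince~\cite{Vince}, is the infimum of the numbers $r$ for which such a coloring exists.
It satisfies $\chi(G)-1 < \chi_c(G) \leq \chi(G)$, and a central question in the area is which graphs attain the upper bound (see, e.g.,~\cite{Zhu}).

Two families have received particular attention.
The first consists of the Kneser graphs, whose chromatic number was determined by Lov\'asz~\cite{Lovasz} using the Borsuk--Ulam theorem.
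Meunier~\cite{Meunier} and Simonyi and Tardos~\cite{ST} showed that they satisfy $\chi_c=\chi$ when $\chi$ is even, and Chen~\cite{Chen} later removed the parity assumption.

The second family comes from the construction of Mycielski~\cite{Mycielski}.
The Mycielskian $M(G)$ of a graph $G$ is obtained by adding, for every vertex $x$, a twin $x'$ adjacent to the neighbors of $x$ in $G$, and then one more vertex adjacent to all the twins.
This raises the chromatic number by one, so the $t$-fold iterate $M^t(K_n)$ has chromatic number $n+t$.
Its circular chromatic number may be smaller. For example, $M(K_2)$ is the cycle on five vertices, for which $\chi_c=5/2$.
In 1999, Chang, Huang, and Zhu~\cite{CHZ} conjectured that
\[ \chi_c(M^t(K_n)) = n+t \qquad \mbox{whenever } n \geq t+2, \]
and proved it for $t \in \{1,2\}$.
Hajiabolhassan and Zhu~\cite{HZ} obtained the equality for $n \geq 2^t+2$, and Liu~\cite{Liu} for $t \geq 2$ and $n \geq 2^{t-1}+2t-2$. The leading constant was later improved by Ma and Cai~\cite{MC}.

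The work closest to ours is that of Simonyi and Tardos~\cite{ST}, who proved the equality whenever $n+t$ is even.
Their argument applies to every graph whose chromatic number is even and equal to a certain topological lower bound. They also showed that the corresponding general statement fails for odd chromatic numbers.
To our knowledge, all published results for odd $n+t$ require $n$ to grow exponentially with $t$.

\subsection{Our Contribution}

We prove the conjecture of Chang, Huang, and Zhu.

\begin{theorem}\label{thm:main}
For all integers $t \geq 1$ and $n \geq t+2$, it holds that $\chi_c(M^t(K_n)) = n+t$.
\end{theorem}

Together with the results of~\cite{CHZ,ST}, this determines exactly when the two parameters coincide.

\begin{corollary}\label{cor:iff}
For all integers $n \geq 2$ and $t \geq 1$, it holds that $\chi_c(M^t(K_n)) = \chi(M^t(K_n))$ if and only if $n+t$ is even or $n \geq t+2$.
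\end{corollary}

The proof of Theorem~\ref{thm:main} follows the general scheme of~\cite{Lovasz}, in which a coloring that is too good yields an impossible equivariant map. Cyclic groups were used in this scheme by Alon, Frankl, and Lov\'asz~\cite{AFL}.
Put $q=n+t$. With every point of a suitable space we associate a set of vertices of $M^t(K_n)$, each labeled by an angle.
If $\chi_c<q$, then a Borsuk--Ulam theorem forces one of these sets to contain a cyclic sequence of $2q$ vertices, whose angles change by less than a third of a turn in each step and complete at least $\lfloor q/2 \rfloor$ turns.
On the other hand, we show that each of the $n$ vertices of $K_n$ costs such a sequence a third of a turn, so that it completes fewer than $(2q-n)/3$ turns.
The two bounds are incompatible for $n \geq t+2$.

\subsection{Outline}
Section~\ref{sec:pre} contains the background that we need on Mycielskians, circular colorings, and equivariant maps.
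In Section~\ref{sec:ladders}, we prove the combinatorial bound on the number of turns.
In Section~\ref{sec:top}, we give the topological argument and prove Theorem~\ref{thm:main}.
Corollary~\ref{cor:iff} is derived in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:pre}

\subsection{Iterated Mycielskians}

We use an explicit description of $M^t(K_n)$.
A {\em base} is either one of $n$ symbols $v_1,\ldots,v_n$, called {\em hubs}, or one of $t$ symbols $u_1,\ldots,u_t$.
The {\em height} of a hub is $0$, and the height of $u_j$ is $j$.

\begin{lemma}\label{lemma:M}
The vertices of $M^t(K_n)$ can be identified with the pairs $(\beta,S)$, where $\beta$ is a base and $S$ is a set of elements of $[t]=\{1,\ldots,t\}$ that exceed the height of $\beta$.
Two vertices are adjacent if and only if their bases are distinct, their sets are disjoint, and if one of the bases is $u_j$ and the other has smaller height, then the set of the latter vertex includes $j$.
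\end{lemma}

\begin{proof}
This is clear for $t=0$. In the $t$th application of the construction, name the twin of $(\beta,S)$ by $(\beta,S \cup \{t\})$ and the additional vertex by $(u_t,\emptyset)$, and apply induction.
\end{proof}

\subsection{Circular Colorings}

The following lemma is a form of an observation of Guichard~\cite{Guichard}.

\begin{lemma}\label{lemma:rank}
Let $G=(V,E)$ be a graph and let $q \geq 3$ be an integer with $\chi_c(G)<q$.
Then there exist a proper coloring $c:V \to \Z_q$, an integer $R$, and a function $\varphi:V \to [R]$, such that all adjacent vertices $x,x'$ with $c(x')=c(x)+1$ satisfy $\varphi(x)<\varphi(x')$.
\end{lemma}

\begin{proof}
Take a circular $r$-coloring with $r<q$, and divide the circle into $q$ consecutive half-open arcs of length $r/q<1$.
Let $c(x)$ be the arc that contains $x$, and let $o(x)$ be the distance of $x$ from the beginning of this arc.
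The coloring $c$ is proper. If $x,x'$ are adjacent and $c(x')=c(x)+1$, then $r/q+o(x')-o(x) \geq 1$, so $o(x)<o(x')$.
Obtain $\varphi$ by numbering the values of $o$ in increasing order.
\end{proof}

We call $c(x)$ the {\em color} of $x$ and $\varphi(x)$ its {\em rank}.

\subsection{A Borsuk--Ulam Theorem}

For an integer $N \geq 2$ and a real number $\alpha$, write $\omega^\alpha=\exp(2\pi \mathrm{i} \alpha/N)$.
The group $\Z_N$ acts on $\C^m \times \R^{m'}$ by multiplying the complex coordinates by powers of $\omega$ and fixing the real ones.
We use the following standard congruence for the degree of an equivariant map (see, e.g.,~\cite[Section~II.4]{tomDieck}).

\begin{theorem}\label{thm:BU}
For $m \geq 1$, every continuous $\Z_N$-equivariant map from the unit sphere of $\C^m \times \R$ to itself that fixes the two poles $(0,\pm 1)$ has degree congruent to $1$ modulo $N$. In particular, it is not homotopic to a constant map.
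\end{theorem}

\section{Ladders and Winding Numbers}\label{sec:ladders}

In this section and the next, fix integers $t \geq 1$ and $n \geq t+2$, and put $q=n+t$ and $k=\lfloor q/2 \rfloor$.
If $q$ is odd then $n \geq t+3$, so for both parities we have
\begin{equation}\label{eq:param}
2q-3k \leq n.
\end{equation}
Suppose for contradiction that $\chi_c(M^t(K_n))<q$, and let $c$, $\varphi$, and $R$ be given by Lemma~\ref{lemma:rank}. Put
\[ d=10^{R+2} \cdot q \qquad \mbox{and} \qquad N=3d+1. \]
The elements of $\Z_N$ are called {\em angles}, and two angles are {\em opposite} if their cyclic distance exceeds $d$.
We will repeatedly use the following fact, which holds because the integers $d+1,\ldots,2d$ are all opposite to $0$.
\begin{equation}\label{eq:lift}
\mbox{If $\theta,\theta' \in \Z$ are within $d$ of a common integer, then they are opposite if and only if $|\theta-\theta'|>d$.}
\end{equation}

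A {\em particle} is a pair $p=(x,b)$ of a vertex $x$ of $M^t(K_n)$ and an angle $b$.
Its base, color, and rank are those of $x$, and two particles are adjacent if their vertices are.

\begin{definition}
Let $p,p'$ be particles with opposite angles.
If $c(p)=c(p')$, we say that they form a {\em conflict of level $\infty$}.
If $c(p')=c(p)+1$ and $\varphi(p') \leq \varphi(p)$, we say that they form a {\em conflict of level $\varphi(p)$}.
The level is denoted by $\ell(p,p')=\ell(p',p)$.
\end{definition}
\noindent
By Lemma~\ref{lemma:rank}, two particles that form a conflict are not adjacent.

\begin{definition}
For an integer $H \geq 1$, an {\em $H$-ladder} is a sequence $(p_i)_{i \in \Z}$ of particles with $p_{i+2q}=p_i$, no two of which form a conflict of level at least $H$, such that for all $y \in \Z$,
\[ c(p_{2y})=c(p_{2y+1})=y \bmod q \qquad \mbox{and} \qquad \varphi(p_{2y}) \leq H \leq \varphi(p_{2y+1}). \]
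\end{definition}
\noindent
The angles of consecutive particles of a ladder are not opposite. Hence they can be represented by integers $\theta_i$ with $|\theta_{i+1}-\theta_i| \leq d$.
The {\em winding number} of the ladder is the integer $w$ for which $\theta_{i+2q}=\theta_i+Nw$.

\begin{lemma}\label{lemma:count}
Consider an $H$-ladder with winding number $w$.
Suppose that for every hub $v$ we are given a set $B_v$ of $2d$ consecutive angles, and for every $b \in B_v$ one particle with base $v$ and angle $b$. Call these $2dn$ particles {\em probes}, and suppose that the following holds.
\begin{enumerate}
  \item[(P1)] Probes with distinct bases and opposite angles are adjacent.
  \item[(P2)] No probe forms a conflict of level at least $H$ with a particle of the ladder.
  \item[(P3)] For every color and angle, at most two probes have this color and angle, and at most one of them has rank smaller than $H$.
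\end{enumerate}
Then $|w|<k$.
\end{lemma}

\begin{proof}
The assumptions are preserved when all angles are negated, so it suffices to derive a contradiction from $w \geq k$.
We first distribute the probes among slots and show that nearly all the slots are full. We then use the full slots to find particles of ever larger ranks.

\paragraph{Slots.}
Call a probe {\em early} if its rank is smaller than $H$, and {\em late} otherwise.
For $y \in \Z$, let $C_{2y}$ and $C_{2y+1}$ consist of the early and of the late probes of color $y \bmod q$, respectively.
By (P2), the angle of a probe in $C_i$ is not opposite to any of $\theta_{i-1},\theta_i,\theta_{i+1}$.
Define its {\em position} in $C_i$ as the integer $\theta$ within $d$ of $\theta_i$ that represents its angle.
By~\eqref{eq:lift}, $\theta$ is also within $d$ of $\theta_{i-1}$ and of $\theta_{i+1}$.

A {\em slot} is a pair of integers $(i,\alpha)$ with $\theta_{i+1}-d \leq \alpha \leq \theta_i-1$.
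It {\em holds} the probes of $C_i$ at position $\alpha$ and the probes of $C_{i+1}$ at position $\alpha+d+1$.
A probe of $C_i$ at position $\theta$ is held by the slot $(i,\theta)$ if $\theta<\theta_i$, and by the slot $(i-1,\theta-d-1)$ if $\theta>\theta_i$.

Every slot holds at most two probes.
Indeed, a probe of $C_i$ is never adjacent to a probe of $C_{i+1}$. So if the slot holds probes of both classes, then by (P1) they all have the same base, and there is exactly one from each class. Otherwise, the bound follows from (P3).
Call a slot {\em full} if it holds two probes. The same argument shows that a full slot holds
\begin{equation}\label{eq:full}
\mbox{either two late probes with distinct bases, or a late and an early probe with the same base.}
\end{equation}

In one period of $2q$ indices, the number of slots is, by~\eqref{eq:param},
\[ \sum_{i=0}^{2q-1}(d-\theta_{i+1}+\theta_i) = 2qd-Nw \leq (2q-3k)d \leq nd. \]
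By (P3), each class $C_i$ has at most two probes at position $\theta_i$, so these slots hold at least $2dn-4q$ probes.
It follows that {\em at most $4q$ slots in each period are not full}.

\paragraph{Positions of late probes.}
Write $a_y=\theta_{2y}$ and $b_y=\theta_{2y+1}$.
The positions in $C_{2y+1}$, as well as $b_y$, lie in the integer interval
\[ I_y=[a_{y+1}-d,\ a_y+d]. \]
The points of $I_y$ below $b_y$ correspond to the slots $(2y+1,\cdot)$, and those above $b_y$ to the slots $(2y,\cdot)$.
By~\eqref{eq:full}, all but at most $4q+1$ points of $I_y$ are therefore positions of probes of $C_{2y+1}$.

We claim that
\begin{equation}\label{eq:short}
a_y+d \leq a_{y+1}+4q.
\end{equation}
It suffices to show that for every $\alpha$ with $a_{y+1}-d \leq \alpha \leq a_y-1$, one of the pairs $(2y,\alpha)$ and $(2y+1,\alpha)$ is a slot that is not full.
The first pair is a slot if $\alpha \geq b_y-d$, and the second if $\alpha \leq b_y-1$, so at least one of them is a slot.
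Moreover, if one of them is a full slot then the other is a slot too, because a late probe held by the full one is within $d$ of $b_y$.
So suppose that both are full slots. Then $C_{2y+1}$ has probes at both positions $\alpha$ and $\alpha+d+1$.
They share a color, so by (P1) they all have the same base $v$.
By~\eqref{eq:full}, the slot $(2y+1,\alpha)$ also holds an early probe with base $v$ at position $\alpha+d+1$.
We thus have an early and a late probe with the same base and angle, which is impossible. This proves~\eqref{eq:short}.

\paragraph{Increasing the rank.}
Say that $y$ is {\em $(r,K)$-rich} if at least one of the following holds.
\begin{enumerate}
  \item[(a)] $\varphi(p_{2y+1}) \geq r$ and $b_y \leq a_{y+1}-K$.
  \item[(b)] The probes of $C_{2y+1}$ with rank at least $r$ occupy at least $K$ distinct positions.
\end{enumerate}
Note that $0$ is $(H,d/10)$-rich. Indeed, if (a) fails then $I_0$ has more than $9d/10$ points, so (b) holds.
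We will show that for every integer $K$ with $10q \leq K \leq d/100$,
\begin{equation}\label{eq:step}
\mbox{if $y$ is $(r,10K)$-rich, then $y+1$ is $(r+1,K)$-rich.}
\end{equation}
By the choice of $d$, this can be applied $R$ times. It yields a particle of rank at least $H+R>R$, which is the desired contradiction.

To prove~\eqref{eq:step}, write $a=a_{y+1}$, $b=b_{y+1}$, and $a'=a_{y+2}$, so that $I_{y+1}=[a'-d,a+d]$. Regard $\theta_i$ as the position of $p_i$.
We use the following observation.
\begin{quote}
$(\ast)$ Let $p \in C_{2y+1} \cup \{p_{2y+1}\}$ and $p' \in C_{2y+3} \cup \{p_{2y+3}\}$, where $p=p_{2y+1}$ or $p'=p_{2y+3}$.
If the position of $p'$ exceeds that of $p$ by more than $d$, then $\varphi(p')>\varphi(p)$.
\end{quote}
Indeed, both positions are within $d$ of $a$, so they are opposite by~\eqref{eq:lift}, and $\varphi(p') \leq \varphi(p)$ would give a conflict of level at least $H$.

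Suppose first that $y$ is $(r,10K)$-rich by (a). Then every integer above $a+d-10K$ exceeds $b_y+d$.
If $|I_{y+1}| \geq 10K$, then at least $10K-4q-1 \geq K$ such integers are positions of probes of $C_{2y+3}$, and $(\ast)$ gives (b) for $y+1$.
If $|I_{y+1}|<10K$, then $a+d-10K<b<a'-d+10K \leq a'-K$, and $(\ast)$ gives (a) for $y+1$.

Suppose next that $y$ is $(r,10K)$-rich by (b), and assume that $y+1$ is not $(r+1,K)$-rich.
Take $10K$ distinct positions $j$, and for each of them a probe $\pi_j \in C_{2y+1}$ of rank at least $r$ at this position. All of them satisfy $j \geq a-d$, and by~\eqref{eq:short}, at most $4q+1$ satisfy $j \geq a$.

If $b-d \leq j<a$, then $(2y+2,j)$ is a slot.
An early probe held by it has the same angle as the late probe $\pi_j$, and hence a different base.
So if the slot is full, then by~\eqref{eq:full} it holds a probe of $C_{2y+3}$, at position $j+d+1$, whose base differs from that of $\pi_j$.
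By (P1), this probe is adjacent to $\pi_j$, so its rank exceeds $r$.
Since (b) fails for $y+1$, fewer than $K+4q$ of our positions satisfy $b-d \leq j<a$.

It follows that at least $8K$ of our positions satisfy $j<b-d$.
By $(\ast)$, we get $\varphi(p_{2y+3})>r$, and since (a) fails for $y+1$, we get $b>a'-K$.
Among these $8K$ positions, fix one with
\[ a-d+3K \leq j < b-d-3K, \]
and let $v$ be the base of $\pi_j$.
For each of the $3K$ integers $\alpha \in [b-3K,b-1]$, the pair $(2y+3,\alpha)$ is a slot, and $\alpha$ is opposite to $j$ because $d<\alpha-j \leq 2d$.
At least $K$ of these slots are full. A late probe in any of them whose base is not $v$ is adjacent to $\pi_j$, and thus has rank larger than $r$.
Since (b) fails for $y+1$, it follows from~\eqref{eq:full} that one of these slots, say $(2y+3,\alpha)$, holds a late probe with base $v$ and an early probe $\pi$ with base $v$. The position of $\pi$ is $\alpha+d+1$.

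Now consider any full slot $(2y+3,\alpha')$ with $\alpha' \leq \alpha$, and a late probe held by it.
This probe is not adjacent to $\pi$. The positions of both are within $d$ of $b$ and differ by more than $d$, so their angles are opposite. By (P1), the probe has base $v$, hence $\alpha' \in B_v$ modulo $N$.
The smallest such $\alpha'$ is at most
\[ a'-d+4q < b-d+2K \leq a+2K \leq j+d, \]
and successive ones differ by at most $4q+1$.
Consider the sequence that starts with $j$, continues with all these $\alpha'$ in increasing order, and ends with $\alpha+d+1$ and $j+N$.
All its terms lie in $B_v$ modulo $N$, and no step increases by more than $d+1$ (for the last step, recall that $\alpha>j+d$).
This is impossible, since $B_v$ misses $d+1$ consecutive angles. This proves~\eqref{eq:step} and the lemma.
\end{proof}

\section{The Topological Argument}\label{sec:top}

\subsection{Scores}

For $z=|z|\omega^\alpha \in \C$ and an angle $a$, put
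\[ f(z,a)=|z| \cdot \max(0,\ 1-\|\alpha-a\|), \]
where $\|\cdot\|$ is the distance to the nearest multiple of $N$.
The function $f(\cdot,a)$ is Lipschitz. The function $f(z,\cdot)$ vanishes outside two consecutive angles, and its maximum is at least $|z|/2$.
For $\zeta \in \C^t$, $j \in [t]$, and an angle $b$, put
\[ g_j(b)=\max\{f(\zeta_j,a) \mid a \mbox{ is opposite to } b\}. \]
Every angle is opposite to $d$ consecutive angles, so $g_j$ vanishes outside $d+1$ consecutive angles. In particular, it is never positive at two opposite angles.

The {\em score} $\lambda_p=\lambda_p(\zeta)$ of a particle $p=((\beta,S),b)$ is the minimum of the following numbers:
\begin{itemize}
  \item $g_j(b)-0.1$, for every $j \in S$;
  \item $0.2-g_j(b)$, for every $j \in [t] \setminus S$ that exceeds the height of $\beta$;
  \item $f(\zeta_j,b)-0.4$, if $\beta=u_j$.
\end{itemize}
Put $\eps=0.01$.

\begin{lemma}\label{lemma:score}
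The following holds for every $\zeta \in \C^t$.
\begin{enumerate}
  \item\label{itm:adj} Two particles with opposite angles and scores at least $-\eps$ are adjacent, unless their bases are the same hub.
  \item\label{itm:hub} For every hub $v$ and angle $b$, some particle with base $v$ and angle $b$ has score larger than $\eps$.
  \item\label{itm:root} If $|\zeta_j|=1$, then some particle with base $u_j$ has a positive score.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{itm:adj}, let the particles be $((\beta,S),b)$ and $((\beta',S'),b')$.
Neither $f(\zeta_j,\cdot)$ nor $g_j$ is positive at both $b$ and $b'$. Hence the bases are not both $u_j$, and the sets $S,S'$ are disjoint.
If $\beta'=u_j$ and $\beta$ has smaller height, then $g_j(b) \geq f(\zeta_j,b') \geq 0.39$, which forces $j \in S$. Now apply Lemma~\ref{lemma:M}.

For Items~\ref{itm:hub} and~\ref{itm:root}, let $S$ consist of the indices $i$ above the height of the base for which $g_i(b)>0.15$. In Item~\ref{itm:root}, choose $b$ with $f(\zeta_j,b) \geq 1/2$.
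\end{proof}

\subsection{Weights}

Let $\Sigma$ be the set of all $(\zeta,z) \in \C^t \times \C^n$ such that the largest modulus of a coordinate is $1$, and $\zeta_t$ is a non-negative real multiple of an $N$th root of unity. We index the coordinates of $z$ by the hubs.
The set $\Sigma$ is $\Z_N$-invariant and has dimension $2q-2$.

Let $(\zeta,z) \in \Sigma$ and $h \in [0,R+1]$. For a particle $p$ whose base is a hub, put
\[ \mu_p=\max\Big(0,\ \min\Big(\lambda_p,\ \min_{p'} \max\big(-\lambda_{p'},\ h-\tfrac12-\ell(p,p')\big)\Big)\Big), \]
where $p'$ ranges over the particles that have the same base as $p$ and form a conflict with it.
Thus $\mu_p$ depends only on $(\zeta,h)$. It is positive exactly when $\lambda_p>0$ and no such $p'$ satisfies both $\lambda_{p'} \geq 0$ and $\ell(p,p') \geq h-\frac12$.
For a hub $v$, let $m_v$ be the maximum of $\mu_p$ over the particles with base $v$, and put
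\[ \tilde z_v=\max(0,\ 1-m_v/\eps) \cdot z_v. \]
Let $X \subseteq \C^q \times \R^{n+1}$ be the image of $\Sigma \times [0,R+1]$ under the Lipschitz equivariant map
\[ \Pi(\zeta,z,h)=\big(\zeta,\ \tilde z,\ (|z_v|)_v,\ h\big). \]
Call a point of $X$ {\em good} if $m_v \leq \eps$ for every hub $v$, and {\em bad} otherwise.
At a bad point, $\Pi$ forgets the argument of one of the coordinates $z_v$. This loss of a dimension will allow us to disregard the bad points.

Define the {\em weight} of a particle $p$ with angle $b$ by
\[ W_p=\begin{cases}
\max(0,\lambda_p) \cdot f(\tilde z_v,b)+|z_v| \cdot \mu_p & \mbox{if the base of $p$ is a hub $v$,}\\
\max(0,\lambda_p) & \mbox{otherwise.}
\end{cases} \]
The weights are continuous functions on $X$, and multiplication by $\omega$ shifts them by one angle.
We say that $p$ is {\em present} at a point of $X$ if $W_p>0$. A present particle has a positive score.

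\begin{lemma}\label{lemma:weights}
The following holds at every point of $X$.
\begin{enumerate}
  \item\label{itm:nonzero} Some particle is present, and $(\zeta,\tilde z) \neq 0$.
  \item\label{itm:free} For every hub $v$ there exists a set $B_v$ of $2d$ consecutive angles with the following property. A present particle forms no conflict of level at least $h-\frac12$ with a present particle, nor with a particle of positive score that has base $v$ and an angle in $B_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\zeta_j|=1$ for some $j$, or $\tilde z_v \neq 0$ for some $v$, then Lemma~\ref{lemma:score} supplies a present particle.
Otherwise some hub $v$ has $|z_v|=1$ and $m_v \geq \eps$, and a particle that attains $m_v$ is present.
If $\zeta=0$, then the particles with base $v$ and positive score are those with vertex $(v,\emptyset)$, and each of them forms a conflict of level $\infty$ with another one. Hence $m_v=0$ for all $v$, and $\tilde z=z \neq 0$.

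For Item~\ref{itm:free}, choose an angle $\gamma_v$ such that $f(\tilde z_v,\cdot)$ vanishes outside $\{\gamma_v,\gamma_v+1\}$, and put $B_v=\{\gamma_v+1-d,\ldots,\gamma_v+d\}$.
Suppose that a present particle $p$ and a particle $p'$ of positive score form a conflict of level at least $h-\frac12$.
By Lemma~\ref{lemma:score}, their bases are the same hub $v$, so $\mu_p=\mu_{p'}=0$.
Hence the angle of $p$ is $\gamma_v$ or $\gamma_v+1$. The angle of $p'$ is opposite to it, so it lies outside $B_v$. In particular, $p'$ is not present.
\end{proof}

Let $\bar\varphi=\sum_p W_p\varphi(p)/\sum_p W_p$ be the average rank. It is a continuous invariant function from $X$ to $[1,R]$.
Let $X_0$ be the compact invariant set of good points at which $h=\bar\varphi$.

\begin{lemma}\label{lemma:good}
Consider a point of $X_0$, and put $H=\lceil h-\frac12 \rceil$. Every $H$-ladder of present particles has winding number $w$ with $|w|<k$.
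\end{lemma}

\begin{proof}
Take the sets $B_v$ of Lemma~\ref{lemma:weights}, and use Lemma~\ref{lemma:score} to choose probes with scores larger than $\eps$.
These two lemmas give conditions (P1) and (P2) of Lemma~\ref{lemma:count}, so it remains to verify (P3).

Consider the probes with a given color $y$ and a given angle. Suppose that there are at least two of them, and let $p$ be one.
Since $\lambda_p>\eps \geq \mu_p$, it forms a conflict with a particle $p^*$ of the same base, such that
\[ \lambda_{p^*} \geq -\eps \qquad \mbox{and} \qquad \ell(p,p^*) \geq h-\tfrac12-\eps>H-2. \]
Every other probe $p'$ of our collection has a different base, so it is adjacent to $p^*$ by Lemma~\ref{lemma:score}. In particular, $c(p^*) \neq y$.
If $c(p^*)=y+1$, then $\varphi(p')<\varphi(p^*) \leq \varphi(p)$ for every such $p'$.
If $c(p^*)=y-1$, then $\varphi(p) \leq \varphi(p^*)<\varphi(p')$ for every such $p'$.
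So $p$ has either the strictly largest or the strictly smallest rank in the collection, which therefore has exactly two members.
If $p$ is the one of smaller rank, then the second case holds, and $\varphi(p')>\varphi(p^*)=\ell(p,p^*) \geq H-1$. Hence $\varphi(p') \geq H$, as required.
\end{proof}

\subsection{An Equivariant Map}

We now turn the bound on the winding numbers into a map without zeros.

\begin{lemma}\label{lemma:T}
There exists a continuous equivariant map $T:X_0 \to \C^{q-1} \setminus \{0\}$.
\end{lemma}

\begin{proof}
Call a non-empty set of particles a {\em cluster} if no two of their angles are opposite.
By~\eqref{eq:lift}, the angles of a cluster can be represented by integers that are pairwise within $d$. This {\em lift} is unique up to adding a common multiple of $N$.

For a color $y \in \Z_q$, put $Z_y=\sum W_p\,\omega^{b}$, where the sum is over the particles $p=(x,b)$ of color $y$.
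If this color has present particles, then they form a cluster by Lemma~\ref{lemma:weights}. In this case $Z_y \neq 0$, and every lift of the cluster determines a unique real number $A_y$ in its convex hull with $Z_y=|Z_y|\omega^{A_y}$.
Let $\Omega$ be the compact invariant set of points of $X_0$ at which all the numbers $|Z_y|$ are equal. At these points every color has a present particle.

Call a present particle {\em high} if its rank exceeds $h-\frac14$, and {\em low} if its rank is smaller than $h+\frac14$.
Let $U_y$ be the set of points of $\Omega$ at which color $y$ has a high particle and color $y+1$ has a low one. It is invariant and open in $\Omega$.
The sets $U_y$ cover $\Omega$. Indeed, since $h=\bar\varphi$, both high and low particles exist. At a point outside all the sets $U_y$, a color with a high particle would be followed by a color whose present particles are all high and not low. Going around $\Z_q$, we would find no low particle.

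At a point of $U_y$, the high particles of color $y$ together with the low particles of color $y+1$ form a cluster. This follows from Lemma~\ref{lemma:weights}, because ranks are integers, so a low rank never exceeds a high one.
This cluster meets the clusters of both colors. Hence a lift for color $y$ determines a lift for color $y+1$, and we put $\delta_y=(A_{y+1}-A_y)/N$.
The function $\delta_y$ is invariant. It is continuous on $U_y$, because being high and being low are open conditions. The argument of $Z_{y+1}/Z_y$ is $2\pi\delta_y$ modulo $2\pi$.

At a point that lies in all the sets $U_y$, choose a low particle $p_{2y}$ and a high particle $p_{2y+1}$ of every color $y$.
They form an $H$-ladder for $H=\lceil h-\frac12 \rceil$, and its winding number is $\sum_y\delta_y$. By Lemma~\ref{lemma:good}, at such a point
\begin{equation}\label{eq:sum}
k-q \leq -k<\sum_y\delta_y<k.
\end{equation}

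Choose closed invariant sets $F_y \subseteq U_y$ that cover $\Omega$, and put $\tau=k/q$.
We claim that there are continuous invariant functions $\rho_y:X_0 \to \R$, for $y \in \Z_q$, such that
\begin{equation}\label{eq:rho}
\tau-1<\delta_y+\rho_{y+1}-\rho_y<\tau \qquad \mbox{on $F_y$, for every $y$.}
\end{equation}
At a single point of $\Omega$, these are convex constraints on a vector $\rho \in \R^{\Z_q}$, and they have a solution.
Indeed, if the point misses some $F_y$, then the remaining differences $\rho_{y+1}-\rho_y$ can be chosen freely.
Otherwise, we can make all the $q$ middle terms equal to $\frac1q\sum_y\delta_y$ and apply~\eqref{eq:sum}.
Since the sets $F_y$ are closed and the inequalities are strict, a solution at a point remains a solution in its neighborhood.
A partition of unity now gives a continuous solution on $\Omega$. Extending it to $X_0$ by the Tietze theorem and averaging over $\Z_N$ proves the claim.

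Finally, put $Z'_y=Z_y\exp(2\pi \mathrm{i}\rho_y)$ and
\[ T=\big(Z'_{y+1}-\exp(2\pi \mathrm{i}\tau) \cdot Z'_y\big)_{y=0}^{q-2}. \]
This map is continuous and equivariant. Suppose that it vanishes at some point.
Then the point lies in $\Omega$, and $Z'_{y+1}/Z'_y=\exp(2\pi \mathrm{i}\tau)$ for $0 \leq y \leq q-2$. Since $q\tau$ is an integer, the same holds for $y=q-1$.
For a set $F_y$ that contains the point, we obtain that $\delta_y+\rho_{y+1}-\rho_y$ equals $\tau$ modulo $1$, contradicting~\eqref{eq:rho}.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\chi_c(M^t(K_n)) \leq \chi(M^t(K_n))=q$, and we have assumed that the inequality is strict.
Extend the map $T$ of Lemma~\ref{lemma:T} to a continuous equivariant map $X \to \C^{q-1}$, using the Tietze theorem and averaging.
The equivariant map
\[ (T,\ h-\bar\varphi):X \to \C^{q-1} \times \R \]
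has three properties: it does not vanish at any good point, its last coordinate is negative where $h=0$, and its last coordinate is positive where $h=R+1$.
By compactness, these properties survive small uniform perturbations.
Approximating by a polynomial map in the real coordinates and averaging, we obtain a Lipschitz equivariant map $\Phi_0$ that has them too.

We next remove the zeros at the bad points. Write $\xi=(\zeta,\tilde z) \in \C^q$, and consider the equivariant maps
\[ \Phi=\Phi_0+(L\xi,s), \qquad L \in \C^{(q-1) \times q},\ s \in \R. \]
A bad point has $m_v>\eps$ for some hub $v$, so it has a preimage under $\Pi$ with $z_v \in [0,1]$.
The set of bad points is thus a finite union of Lipschitz images of subsets of $\R^{2q-2}$.
Fix $i \in [q]$ and all the columns of $L$ except its $i$th column $L_i$.
At a point with $\xi_i \neq 0$, the equation $\Phi=0$ determines $(L_i,s) \in \C^{q-1} \times \R \cong \R^{2q-1}$ as a locally Lipschitz function of the point.
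The values obtained in this way from bad points therefore form a set of measure zero.
By Lemma~\ref{lemma:weights}, $\xi$ never vanishes on $X$, so Fubini's theorem shows that for almost every $(L,s)$, the map $\Phi$ has no zero at a bad point.
Fix such a pair that is small enough for $\Phi$ to retain the three properties. Then $\Phi$ has no zero on $X$.

Consider the map $\Phi \circ \Pi$ on $\Sigma \times [0,R+1]$.
Extend it to $\Sigma \times [-1,R+2]$ by interpolating linearly to the constant $(0,-1)$ at $h=-1$ and to the constant $(0,1)$ at $h=R+2$.
By the signs of the last coordinate, this creates no zeros.
After normalization, we obtain an equivariant map from the suspension of $\Sigma$ to the unit sphere of $\C^{q-1} \times \R$ that sends each pole to the corresponding pole.

The subset of $\Sigma$ with $\zeta_t=0$ is equivariantly homeomorphic to the unit sphere of $\C^{q-1}$. So by Theorem~\ref{thm:BU}, the restriction of our map to its suspension is not homotopic to a constant map.
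However, this subset is the boundary of the ball formed by the points of $\Sigma$ with $\zeta_t \in [0,1]$, and the map extends to the suspension of this ball, which is contractible.
This contradiction completes the proof.
\end{proof}

\section{Tightness}\label{sec:tight}

We end with the proof of Corollary~\ref{cor:iff}. The bound $\chi_c(M^s(K_{s+1})) \leq 2s+\frac12$ used here is due to~\cite{CHZ}, and we include a short verification.

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The equality holds for even $n+t$ by~\cite{ST}, and for $n \geq t+2$ by Theorem~\ref{thm:main}.
Suppose then that $n+t=2s+1$ and $n \leq t+1$, so that $1 \leq s \leq t$.
The graph $M^{t-s}(K_n)$ is $(s+1)$-colorable, hence $M^t(K_n)$ has a homomorphism to $M^s(K_{s+1})$.

Label the vertices of the latter graph by elements of $\Z_{4s+1}$ as follows.
A vertex $(u_j,S)$ gets the label $2j-1$. A vertex $(v_i,S)$ gets the label $-(2i-1)$ if $i \in S$, the label $-(2i-2)$ if $i \notin S$ and $i-1 \in S$, and the label $2i-2$ otherwise.
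If two vertices have equal or cyclically consecutive labels, then they have the same base, or their sets intersect, or one has base $u_j$ while the other has a hub as its base and a set that misses $j$.
By Lemma~\ref{lemma:M}, they are not adjacent.
Halving the labels thus gives a circular $(2s+\frac12)$-coloring, so $\chi_c(M^t(K_n)) \leq n+t-\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
The chromatic number of Kneser hypergraphs.
{\em Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{CHZ}
G.~J. Chang, L.~Huang, and X.~Zhu.
Circular chromatic numbers of Mycielski's graphs.
{\em Discrete Math.}, 205:23--37, 1999.

\bibitem{Chen}
P.-A. Chen.
A new coloring theorem of Kneser graphs.
{\em J. Combin. Theory Ser. A}, 118:1062--1071, 2011.

\bibitem{tomDieck}
T.~tom Dieck.
{\em Transformation Groups}.
De Gruyter, 1987.

\bibitem{Guichard}
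D.~R. Guichard.
Acyclic graph coloring and the complexity of the star chromatic number.
{\em J. Graph Theory}, 17:129--134, 1993.

\bibitem{HZ}
H.~Hajiabolhassan and X.~Zhu.
Circular chromatic number and Mycielski construction.
{\em J. Graph Theory}, 44:106--115, 2003.

\bibitem{Liu}
D.~D.-F. Liu.
Circular chromatic number for iterated Mycielski graphs.
{\em Discrete Math.}, 285:335--340, 2004.

\bibitem{Lovasz}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
{\em J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{MC}
Z.~Ma and J.~Cai.
The circular chromatic number of the Mycielskian of $M^t(K_n)$.
Preprint.

\bibitem{Meunier}
F.~Meunier.
A topological lower bound for the circular chromatic number of Schrijver graphs.
{\em J. Graph Theory}, 49:257--261, 2005.

\bibitem{Mycielski}
J.~Mycielski.
Sur le coloriage des graphes.
{\em Colloq. Math.}, 3:161--162, 1955.

\bibitem{ST}
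G.~Simonyi and G.~Tardos.
Local chromatic number, Ky Fan's theorem, and circular colorings.
{\em Combinatorica}, 26:587--626, 2006.

\bibitem{Vince}
A.~Vince.
Star chromatic number.
{\em J. Graph Theory}, 12:551--559, 1988.

\bibitem{Zhu}
X.~Zhu.
Circular chromatic number: a survey.
{\em Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
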